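\documentclass[aps,manuscript]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Subharmonic association of a trapped atom pair by an oscillating magnetic field: a Rabi law valid for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conversion of two trapped atoms into a Feshbach molecule by a sinusoidally modulated magnetic field is studied with all the trap levels retained. The subharmonic resonances of this process are usually described by two-level models, obtained by averaging and justified only over finite times. Here, the two-level Rabi law is proved to hold uniformly for all times, at a subharmonic of any order, for all but a vanishing fraction of the mean fields within the line. Two regimes are covered: a weak modulation at a resonance of any width, and a modulation of any amplitude at a narrow resonance. In both, the conversion at the line center is asymptotically complete. The Bessel-function coupling proposed in earlier work is confirmed in the second regime. In the first, it is in general incorrect at leading order for two or more quanta, and the correct coupling and line shift are given.
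\end{abstract}

\maketitle

\section{Introduction}

A magnetic field that oscillates near a Feshbach resonance (FR) associates ultracold atoms into molecules \cite{Thompson}. Association is also observed when the binding energy equals a multiple $l\hbar\omega$ of the modulation quantum \cite{Weber,Dyke}. Following the two-channel treatment of Ref.~\cite{Hanna}, Brouard and Plata \cite{BP} explained these subharmonic resonances by an effective two-level Hamiltonian with a Bessel-function coupling. Their derivation assumes a small amplitude, omits the driven coupling among atomic states, and averages out the oscillating terms without an error estimate. For untrapped atoms, rates for $l=1$ and $l=2$ were later calculated perturbatively \cite{Langmack,Mohapatra}, and the Floquet scattering problem has been solved beyond perturbation theory \cite{Smith,Sykes,Dauer}. For a pair in a lattice well, Bertelsen and M{\o}lmer \cite{BM} calculated one-quantum Rabi frequencies and found complete oscillations in simulations.

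It has remained unclear how long a two-level description can last. A trap has infinitely many levels, and their energies modulo $\hbar\omega$ are typically dense. Every association line is therefore crossed by infinitely many higher-order resonances. The available bounds on averaging methods grow with time \cite{Chambrion,Burgarth} and do not exclude eventual escape through those resonances. The closest all-time result known to us is that of Duclos, \v{S}\v{t}ov\'{\i}\v{c}ek, and Vittot \cite{DSV}, who showed that one quasienergy of a dense spectrum survives for most weak couplings. It requires a nonresonant frequency and growing level spacings, and both conditions fail here.

We prove that the subharmonic Rabi law holds for all times, with an error that does not accumulate, on all but a vanishing fraction of the line. No assumption is made on the growth of the level spacings. For narrow resonances, the restriction to small amplitudes is removed as well. The couplings themselves follow from Floquet perturbation theory of the usual kind \cite{Shirley}. The new element is the control of the infinite set of discarded levels.

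Section II defines the model and presents the result. In Sec.~III, the problem is solved with a finite number of sidebands. The remaining sidebands are restored in Sec.~IV, which completes the proof. The scope of the result is discussed in Sec.~V.

\section{A two-body description including all the trap levels}

\subsection{The undriven pair}

We set $\hbar=1$ and consider the relative motion of two atoms in a harmonic trap of any anisotropy. The two-channel Hamiltonian $H_1$ contains one closed-channel state $|R\rangle$, with projector $P=|R\rangle\langle R|$. Eigenstates orthogonal to $|R\rangle$ do not feel the field and are discarded. The remaining ones, $|j\rangle$, have simple energies $E_j$, and we write $\langle R|j\rangle=\sqrt{w_j}>0$, so that $\sum_jw_j=1$. The only property required of the spectrum is that it is bounded below, with at most $C(1+|x|)^p$ levels below $x$ for some $p>0$. The entrance-channel potential is otherwise arbitrary.

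Let
\begin{equation}
G(x)=\sum_j\frac{w_j}{x-E_j},\qquad F(x)=\frac1{G(x)},\qquad
|u(x)\rangle=F(x)(x-H_1)^{-1}|R\rangle .
\end{equation}
The zeros of $F$ are the $E_j$. Its poles are the bare entrance-channel levels $E_j^0$, one between each two consecutive zeros. Away from the poles, $|u\rangle$ is analytic, and
\begin{equation}
(x-H_1)|u\rangle=F|R\rangle,\quad \langle R|u\rangle=1,\quad
\|u\|^2=F'\ge1,\quad |u(E_j)\rangle=\frac{|j\rangle}{\sqrt{w_j}} .
\label{u}
\end{equation}
For example, a contact coupling in an isotropic trap, with scattering length $a$ and width parameter $R^*$, gives in oscillator units \cite{Busch,Dickerscheid}
\begin{equation}
F(x)=x+\frac1{2R^*}\left[\frac1a-\frac{2\,\Gamma(3/4-x/2)}{\Gamma(1/4-x/2)}\right].
\label{iso}
\end{equation}

\subsection{The driven pair}

With the field applied, the Hamiltonian is
\begin{equation}
H(t)=H_1+(\epsilon+2\lambda\cos\omega t)P .
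\end{equation}
Here, $\epsilon$ is the shift of $|R\rangle$ due to a change of the mean field, and $2\lambda>0$ is the amplitude denoted $C_{B_0}B_m$ in Ref.~\cite{BP}. The line is scanned by varying $\epsilon$ at fixed $\omega$.

We write $\Psi(t)=\sum_ne^{-in\omega t}\Psi_n$, call $n$ a site, and denote by $|\phi,n\rangle$ the sequence with $|\phi\rangle$ at site $n$ and zero elsewhere. If $\Psi$ is an eigenvector, with eigenvalue $E$, of the self-adjoint Floquet operator
\begin{equation}
(K_\epsilon\Psi)_n=(H_1-n\omega+\epsilon P)\Psi_n+\lambda P(\Psi_{n-1}+\Psi_{n+1}),
\end{equation}
then $e^{-iEt}\Psi(t)$ solves the Schr\"odinger equation \cite{Shirley,Yajima}. To a scalar sequence $c$ we associate the vector $\Psi[c]$ with components $c_n|u(E+n\omega)\rangle$. Equation (\ref{u}) gives
\begin{align}
(E-K_\epsilon)\Psi[c]&=\sum_n[(Q(E)-\epsilon)c]_n\,|R,n\rangle,\label{KQ}\\
[Q(E)c]_n&=F_nc_n-\lambda(c_{n-1}+c_{n+1}),\qquad F_n=F(E+n\omega).
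\end{align}
Thus, at fixed quasienergy $E$, the mean field is an eigenvalue of a tridiagonal matrix. Recurrences of this type were used in free space in Refs.~\cite{Smith,Sykes}.

The same relations hold for the restrictions $K_\epsilon^X$ and $Q^X$ to a finite set $X$ of sites. Along an eigenvalue branch of $Q^X$, the Hellmann-Feynman formula reads
\begin{equation}
\frac{d\epsilon}{dE}=\frac{\sum_nF_n'|c_n|^2}{\|c\|^2}=\frac{\|\Psi[c]\|^2}{\|c\|^2}\ge1 .
\label{HF}
\end{equation}
Moreover, if $|F_k-\epsilon|\ge f$ at all the sites $k\ge n$, the recurrence implies
\begin{equation}
\max_{k\ge n}|c_k|\le\frac{2\lambda}{f}\max_{k\ge n-1}|c_k|,
\label{decay}
\end{equation}
and likewise in the negative direction.

\subsection{The Rabi law}

Let a molecular state $|M\rangle$ and an atomic state $|A\rangle$ satisfy $E_A-E_M=l\omega$, with $l\ge1$. We consider two regimes, each with a small parameter $h$.

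\emph{Weak modulation} ($h=\lambda$). The Hamiltonian $H_1$ is fixed, and $|M\rangle$, $|A\rangle$ are two of its eigenstates. We assume that $w_M\ne w_A$ and that $E_M+n\omega$ is neither a zero nor a pole of $F$ for $n\ne0,l$. The coupling and the detuning are
\begin{equation}
v=\lambda^l\sqrt{w_Mw_A}\,G_l,\qquad G_l=\prod_{k=1}^{l-1}G(E_M+k\omega),\qquad
\delta=(w_M-w_A)(\epsilon-\epsilon_*),
\label{vW}
\end{equation}
with $G_1=1$. The line center, defined precisely in Sec.~III~A, is
\begin{equation}
\epsilon_*=\lambda^2\,\frac{w_As_A-w_Ms_M}{w_M-w_A}+O(\lambda^4),\qquad
s_j=G(E_j-\omega)+G(E_j+\omega).
\label{shift}
\end{equation}
For $l=1$, the singular term is omitted from each $s_j$. We also define
\begin{equation}
\sigma=\sum_j\sum_{n\ne0,l}\frac{w_j\lambda^2}{\lambda^2+(E_j-E_M-n\omega)^2}.
\label{sigma}
\end{equation}
For each $j$, the inner sum is at most $Cw_j$ and vanishes as $\lambda\to0$. Hence $\sigma\to0$ by dominated convergence.

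\emph{Narrow resonance} ($h=g$). The amplitude $\lambda$ is fixed and arbitrary. The bare entrance-channel states are fixed, and are coupled to $|R\rangle$ by real matrix elements $gy_j\ne0$, with $\sum_jy_j^2=1$. We take $|M\rangle=|R\rangle$, and $|A\rangle$ is one of the bare states. Now $E_M$ and $E_A$ denote bare energies, so that
\begin{equation}
F(x)=x-E_M-g^2\Sigma(x),\qquad \Sigma(x)=\sum_j\frac{y_j^2}{x-E_j^0}.
\end{equation}
We assume that $J_l(2\lambda/\omega)\ne0$ and that, for some $\tau$,
\begin{equation}
|E_M+n\omega-E_j^0|\ge C^{-1}(1+|n|)^{-\tau}\qquad\text{for all $j$ and all $n\ne l$}.
\label{dio}
\end{equation}
In this regime, we set
\begin{equation}
v=g\,y_AJ_l(2\lambda/\omega),\qquad\delta=\epsilon,\qquad\sigma=g .
\label{vN}
\end{equation}

Fix $L>0$ and an integer $q\ge l(p+6)$, and define the line as $I=\{\epsilon:|\delta|\le L|v|\}$. Let the initial density operator $\rho$ contain no molecules, $\rho|M\rangle=0$, and let $P_M(t)$ be the population of $|M\rangle$. Our result, for either regime and all sufficiently small $h$, is the following.

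\emph{For every $\epsilon\in I$, there is a frequency $\Omega=\sqrt{\delta^2+4v^2}\,[1+O(h)]$ such that}
\begin{equation}
\left|P_M(t)-\rho_{AA}\frac{4v^2}{\delta^2+4v^2}\sin^2\frac{\Omega t}2\right|\le C\,(h+h^q|t|).
\label{main}
\end{equation}
\emph{Outside a subset of $I$ of measure at most $C\sigma|I|$, the term $h^q|t|$ is absent, and the error is at most $Ch$ for all $t$.}

Throughout, $C$ and the constants in the $O$ symbols may depend on the fixed data and on $L$ and $q$. They do not depend on $h$, $t$, $\rho$, $\epsilon$, or any cutoff on the sidebands. Before turning to the proof, we note some consequences.

i) For $\rho=|A\rangle\langle A|$ and $\delta=0$, the conversion at $t=\pi/\Omega$ is $1-O(h^2)$ for every $l$ (Sec.~IV~C). For a thermal pair, outside the exceptional set, the oscillation never dephases, and the yield never exceeds the Boltzmann weight $\rho_{AA}$ by more than $O(h)$.

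ii) In our notation, the coupling of Ref.~\cite{BP} has modulus
\begin{equation}
|\tilde v|=\lambda\sqrt{w_Mw_A}\,|J_{l-1}(z)+J_{l+1}(z)|,\qquad z=2\lambda(w_M-w_A)/\omega .
\end{equation}
For a narrow FR, $w_M\to1$ and $\sqrt{w_A}\simeq g|y_A|/l\omega$, and this reduces to Eq.~(\ref{vN}). The Bessel law then holds at any amplitude, even if the modulation carries $|R\rangle$ through the atomic levels. For a FR of finite width, however,
\begin{equation}
\lim_{\lambda\to0}\left|\frac v{\tilde v}\right|=\prod_{k=1}^{l-1}\left|\frac{k\omega\,G(E_M+k\omega)}{w_M-w_A}\right|.
\end{equation}
For $l\ge2$, the discrepancy is therefore not removed by lowering the amplitude. For $l\ge3$, the shift (\ref{shift}), which is absent from Ref.~\cite{BP}, also exceeds the line width $O(\lambda^l)$ unless its coefficient vanishes.

iii) Let $M$ and $A$ be adjacent levels, with the bare level $E^0$ between them. Both energies increase with the mean detuning, so $(E^0-E_M)/(E_A-E_M)$ decreases strictly from 1 to 0. The coupling (\ref{vW}) vanishes when this ratio equals $k/l$, which happens at exactly $l-1$ fields. For instance, Eq.~(\ref{iso}) with $R^*\to0$ and $1/a\to0$ gives $E_M=1/2$, $E^0=3/2$, $E_A=5/2$, and $w_A/w_M=1/2$. Hence $v/\tilde v$ tends to zero for $l=2$ as unitarity is approached.

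iv) The hypotheses are generic. By the Borel-Cantelli lemma, Eq.~(\ref{dio}) with $\tau>p$ holds for almost every $E_M$, where $\omega=(E_A-E_M)/l$. For a weak modulation, only countably many reference fields are excluded. Indeed, the levels solve $G(E)=1/\epsilon$ and are analytic in $\epsilon$, and each excluded case is a linear relation among levels and constants, or the derivative of one. Upon continuation through $\epsilon=-\infty$, each level passes into the one below, while the lowest level diverges. The lowest of the levels involved eventually diverges alone, so no such relation can hold identically.

\section{The secular dynamics}

Let $(a_\pm,b_\pm)$, with $a_\pm>0$, be the normalized eigenvectors of
$\left(\begin{smallmatrix}\delta/2&v\\v&-\delta/2\end{smallmatrix}\right)$.
With $\beta_n=J_n(2\lambda/\omega)$, we define
\begin{equation}
\chi_\pm=a_\pm\sum_n\beta_n|M,n\rangle+b_\pm|A,l\rangle ,
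\end{equation}
which corresponds to
\begin{equation}
\chi_\pm(t)=a_\pm e^{-i(2\lambda/\omega)\sin\omega t}|M\rangle+b_\pm e^{-il\omega t}|A\rangle .
\end{equation}
Note that $\|d\chi_\pm/d\epsilon\|\le C/|v|$ and $|v|\ge h^l/C$. We now construct a box $\Lambda=[-N,N]$, with $N\le1/h$, for which two properties hold for each sign.

(P1) On an interval $\mathcal E$, where $|E-E_M|\le Ch$, the matrix $Q^\Lambda(E)$ has an analytic eigenvalue $e(E)$ with a unit eigenvector $c$, such that $e(\mathcal E)=I$ and $1\le e'\le C$. The vector $\Phi=\Psi[c]$ satisfies $\Phi/\|\Phi\|=\chi_\pm(e(E))+O(h)$. The inverse functions $E_\pm(\epsilon)$ satisfy $E_+-E_-=\sqrt{\delta^2+4v^2}\,[1+O(h)]$.

(P2) With $c$ extended by zero, the residual $\xi=(Q-e)c$ lives on the sites $\pm(N+1)$, and $\|\xi\|\le r\equiv Ch^q$.

\subsection{Weak modulation}

We take $N=l+q$ and put $x=E-E_M$. For small $x$ and $\epsilon$, the quantities $F_n-\epsilon$ in the box are analytic, and they are bounded away from zero except at $n=0,l$. Eliminating the other sites gives
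\begin{equation}
D_Mc_0=Tc_l,\qquad D_Ac_l=Tc_0,
\label{schur}
\end{equation}
where
\begin{equation}
D_j=F(E_j+x)-\epsilon-\lambda^2S_j\quad(j=M,A),\qquad
T=\frac{\lambda^l}{\det[Q^{[1,l-1]}(E)-\epsilon]} .
\end{equation}
The $S_j$ are sums of finite continued fractions. They are analytic in $(x,\epsilon,\lambda^2)$ and equal $s_j$ at the origin. There, the Jacobian of $(D_M,D_A)$ with respect to $(x,\epsilon)$ is $1/w_A-1/w_M\ne0$. The equations $D_M=D_A=0$ thus have a unique small solution $(x_*,\epsilon_*)$, analytic in $\lambda^2$. This defines the line center, and its lowest order is Eq.~(\ref{shift}).

For $X=x-x_*$ and $Y=\epsilon-\epsilon_*$ of order $\lambda^l$, we have
\begin{equation}
D_j=X/w_j-Y+O(\lambda^{l+1}),\qquad T=\lambda^lG_l+O(\lambda^{l+1}).
\end{equation}
At fixed $X$, the equation $(X/w_M-Y)(X/w_A-Y)=\lambda^{2l}G_l^2$ has two roots separated by at least $2\lambda^l|G_l|$. The two small eigenvalues of $Q^\Lambda(E)$, measured from $\epsilon_*$, therefore equal these roots up to $O(\lambda^{l+1})$. With $c_0=\sqrt{w_M}\,a$ and $c_l=\sqrt{w_A}\,b$, Eq.~(\ref{schur}) becomes, to relative accuracy $O(\lambda)$,
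\begin{equation}
\begin{pmatrix}w_MY&v\\v&w_AY\end{pmatrix}\begin{pmatrix}a\\b\end{pmatrix}=X\begin{pmatrix}a\\b\end{pmatrix}.
\end{equation}
All the other $c_n$ are $O(\lambda)$, so Eq.~(\ref{u}) gives $\Phi=a|M,0\rangle+b|A,l\rangle+O(\lambda)$. Since $\beta$ differs from the unit vector at site 0 by $O(\lambda)$, and the $F_n'$ in Eq.~(\ref{HF}) are bounded in the box, (P1) follows. By Eq.~(\ref{decay}), each step away from $[0,l]$ contributes a factor $O(\lambda)$. This gives (P2) for both small eigenvalues.

\subsection{Narrow resonance}

We take $N=\lceil|\ln g|\rceil$, and consider $x=E-E_M$ in the range $g/C_1\le|x|\le C_1g$, with $C_1$ a large constant. We decompose $Q=x+W-V$, where
\begin{equation}
(Wc)_n=n\omega c_n-\lambda(c_{n-1}+c_{n+1}),\qquad (Vc)_n=V_nc_n,\qquad V_n=g^2\Sigma(E+n\omega).
\end{equation}
On any finite interval of sites, consecutive eigenvalues of $W$ are at least $\omega$ apart. To see this, delete either the last or the first site. The two resulting matrices differ by $\omega$ times the identity, and the spectrum of each interlaces the original one.

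The Bessel recurrence gives $W\beta=0$, with $\|\beta\|=1$ and $|\beta_n|\le(\lambda/\omega)^{|n|}/|n|!$. Restricting $\beta$ to $\Lambda$ thus causes errors smaller than any power of $g$. Since $gN^\tau\to0$, Eq.~(\ref{dio}) gives, for $n\ne l$ in the box,
\begin{equation}
|V_n|\le Cg^2(1+|n|)^\tau,\qquad \|u(E+n\omega)-R\|\le Cg(1+|n|)^\tau .
\end{equation}
At the resonant site,
\begin{equation}
V_l=\frac{g^2y_A^2}x+O(g^2),\qquad |u(E+l\omega)\rangle=|R\rangle+\frac{gy_A}x|A\rangle+O(g).
\end{equation}
Hence $\|V^\Lambda\|=O(g)$, and nondegenerate perturbation theory yields
\begin{equation}
e(E)=x-v^2/x+O(g^2),\qquad c=\beta+O(g).
\end{equation}
For $n\ne0$ in the box, $|F_n-e|\ge|n|\omega/2$. Equation (\ref{decay}) then gives $|c_n|\le C^{|n|}/|n|!$, which proves (P2). It also gives
\begin{equation}
\Phi=\sum_n\beta_n|R,n\rangle+\frac vx|A,l\rangle+O(g).
\end{equation}
Now $(1,v/x)$ is the eigenvector of $\left(\begin{smallmatrix}\epsilon&v\\v&0\end{smallmatrix}\right)$ with eigenvalue $x$ when $\epsilon=x-v^2/x$. The two signs of $x$ provide the two branches, and (P1) follows with the help of Eq.~(\ref{HF}).

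\section{The effect of the remaining sidebands}

At fixed $\epsilon$, the quasienergy spectrum is typically dense, and there is no gap on which to base a perturbation argument. At fixed $E$, in contrast, the spectrum of $Q(E)$ has a gap around $e(E)$ for most $E$. We therefore construct the Floquet states at fixed $E$ and then change variables to $\epsilon$. We work on one branch, in a larger box $\Lambda'=[-N',N']$ with $N'>N$, and all the bounds are independent of $N'$.

\subsection{Counting the high-order resonances}

We first establish a third property.

(P3) There are a number $\eta$, with $h^l/C\le\eta\le C$, and a set $B\subset\mathcal E$, with $|B|\le C\sigma|v|$, such that for $E\in\mathcal E\setminus B$ the matrix $Q^{\Lambda'}(E)$ has at most one eigenvalue within $\eta$ of $e(E)$.

The finitely many $E$ at which some $F_n$, $n\in\Lambda'$, has a pole are included in $B$.

\emph{Narrow resonance.} Let $B$ contain the energies for which $|V_n|>\omega/8$ at some site. Boole's inequality \cite{Boole} states that $|\{x:|\Sigma(x)|>s\}|\le2/s$ when the residues are positive and sum to one. Because the intervals $\mathcal E+n\omega$ are disjoint, $|B|\le16g^2/\omega\le C\sigma|v|$. Outside $B$, the eigenvalues of $Q^{\Lambda'}=x+W-V$ are at least $3\omega/4$ apart, and we may take $\eta=\omega/4$.

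\emph{Weak modulation.} Let $\eta=\lambda^l|G_l|$. Choose an interval $\tilde I$, of length $O(\lambda^l)$, that contains the $\eta$ neighborhoods of both small eigenvalues of $Q^\Lambda(E)$ for all $E\in\mathcal E$. Let $Z=\Lambda'\setminus\{0,l\}$, and let $B$ contain the energies for which $Q^Z(E)$ has an eigenvalue in $\tilde I$.

We estimate $|B|$ by an argument of Wegner type \cite{Wegner}. The operator $K_\epsilon^Z$ has discrete spectrum, and its analytic eigenvalue branches obey $dE_\alpha/d\epsilon=\langle P\rangle_\alpha\ge0$. By Eq.~(\ref{KQ}), $B$ is covered, apart from the poles, by the images $E_\alpha(\tilde I)$. Therefore,
\begin{equation}
|B|\le\int_{\tilde I}\mathrm{Tr}(P\,\Pi_\epsilon)\,d\epsilon ,
\end{equation}
where $\Pi_\epsilon$ is the spectral projector of $K^Z_\epsilon$ on $\mathcal E$. Let $K^0$ be $K^Z_\epsilon$ at $\epsilon=\lambda=0$, and put $\Theta=[(K^0-E_M)^2+\lambda^2]^{1/2}$. Both $\|K_\epsilon^Z-K^0\|$ and $|E-E_M|$ are $O(\lambda)$, so $\|\Theta\Pi_\epsilon\|\le C\lambda$. In terms of the Hilbert-Schmidt norm,
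\begin{equation}
\mathrm{Tr}(P\,\Pi_\epsilon)=\|P\Theta^{-1}\Theta\Pi_\epsilon\|_{\rm HS}^2\le C\lambda^2\,\mathrm{Tr}(P\Theta^{-2}P)\le C\sigma .
\end{equation}
Hence $|B|\le C\sigma|v|$.

For $E\notin B$, the matrix $Q^{\Lambda'}$ has at most two eigenvalues in $\tilde I$. Otherwise, a combination $f\ne0$ of three eigenvectors would vanish at the sites $0$ and $l$. With $m$ the midpoint of $\tilde I$, it would satisfy $\|(Q^Z-m)f\|\le\frac12|\tilde I|\,\|f\|$, which contradicts $E\notin B$. By (P2), there is an eigenvalue of $Q^{\Lambda'}$ within $r$ of each of the two small eigenvalues of $Q^\Lambda$. The latter are at least $2\eta[1-O(\lambda)]$ apart, and (P3) follows.

\subsection{Persistence of the two Floquet states}

From here on, the argument is the same for both regimes. Let $E\in\mathcal E\setminus B$, and write $Q$ for $Q^{\Lambda'}(E)$. For small $h$, we have $r\le\eta/4$. By (P2) and (P3), $Q$ has a simple eigenvalue $\hat e(E)$ within $r$ of $e(E)$, and its spectrum is at least $\eta/4$ away from the circle $|\zeta-e|=\eta/2$. The projection of $c$ on the corresponding eigenvector is $c+d$, with
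\begin{equation}
d=\frac1{2\pi i}\oint\frac{(\zeta-Q)^{-1}\xi}{\zeta-e}\,d\zeta .
\end{equation}

We bound $d$ by the method of Combes and Thomas \cite{CT}. Let $\mathcal W$ be the diagonal matrix with entries $e^{\kappa\,{\rm dist}(n,\Lambda)}$, where $\kappa=\min(1,\eta/32\lambda)$. Then
\begin{equation}
\|\mathcal WQ\mathcal W^{-1}-Q\|\le2\lambda(e^\kappa-1)\le\eta/8 .
\end{equation}
Consequently, $\|\mathcal W(\zeta-Q)^{-1}\mathcal W^{-1}\|\le8/\eta$ on the circle, and $\|\mathcal Wd\|\le Cr/\eta$. The eigenvalue equation can be written as
\begin{equation}
F_nd_n=\hat e\,d_n+\lambda(d_{n-1}+d_{n+1})+(\hat e-e)c_n-\xi_n ,
\end{equation}
so the same bound applies to $F_nd_n$. Thus,
\begin{equation}
(1+F_n^2)|d_n|^2\le C(r/\eta)^2e^{-2\kappa\,{\rm dist}(n,\Lambda)} .
\label{dn}
\end{equation}

The physical norm of the correction is $\|\Psi[d]\|^2=\sum_nF_n'|d_n|^2$, and $F_n'$ is unbounded. It can, however, be controlled on average. Between two poles, $\arctan F$ increases by $\pi$, so the bound on the number of levels gives
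\begin{equation}
\int_{\mathcal E}\frac{F_n'}{1+F_n^2}\,dE\le C(1+|n|)^p .
\end{equation}
We combine this with Eq.~(\ref{dn}), and use $N+1/\kappa\le Ch^{-l}$ and $q\ge l(p+6)$:
\begin{equation}
\int_{\mathcal E\setminus B}\|\Psi[d]\|^2dE\le C\frac{r^2}{\eta^2}\Big(N+\frac1\kappa\Big)^{p+1}\le Ch^{2q-l(p+3)}\le C|v|h^6 .
\end{equation}
By Chebyshev's inequality, $\|\Psi[d]\|\le h^2$ except on a further set of measure $C|v|h^2$. Let $\mathcal F$ be the remaining part of $\mathcal E$. In both regimes $h^2\le C\sigma$, so $|\mathcal E\setminus\mathcal F|\le C\sigma|v|$.

For $E\in\mathcal F$, the vector $\Psi=\Phi+\Psi[d]$ is an exact eigenvector of $K^{\Lambda'}_{\hat e(E)}$ with eigenvalue $E$. By (P1), and because $r/|v|=O(h^2)$,
\begin{equation}
\Psi/\|\Psi\|=\chi_\pm(\hat e(E))+O(h).
\label{close}
\end{equation}

We now change variables from $E$ to $\epsilon$. The map $\hat e$ is one-to-one on $\mathcal F$. Indeed, two different energies with the same image would give orthogonal eigenvectors of one self-adjoint operator, both close to the same vector by Eq.~(\ref{close}). The map is also locally analytic. Since $\|c+d\|\le1$ and $\|\Phi\|\ge1$, Eq.~(\ref{HF}) gives
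\begin{equation}
\hat e'\ge(\|\Phi\|-h^2)^2\ge(1-2h^2)\,e' .
\end{equation}
It follows that
\begin{equation}
|\hat e(\mathcal F)|\ge(1-2h^2)\int_{\mathcal F}e'\,dE\ge|I|-C\sigma|v| .
\end{equation}
This image lies within $r$ of $I$, and therefore covers $I$ up to a set of measure $C\sigma|I|$. For $\epsilon=\hat e(E)\in I$, we also have $|E-E_\pm(\epsilon)|\le r$, because $e'\ge1$.

It remains to remove the cutoff. Let $I_{N'}$ be the part of $I$ covered for both signs, and let $I_\infty$ consist of the points that belong to infinitely many $I_{N'}$. By Fatou's lemma, $|I\setminus I_\infty|\le C\sigma|I|$. For $\epsilon\in I_\infty$, choose a subsequence along which the eigenvalues converge and the normalized eigenvectors converge weakly. The limits $\Psi_\pm$ remain within $Ch$ of $\chi_\pm$, and hence are nonzero. The eigenvalue equation passes to the limit when tested on vectors with finitely many components in the domain of $H_1$. Those vectors form a core of $K_\epsilon$, so
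\begin{equation}
K_\epsilon\Psi_\pm=\hat E_\pm\Psi_\pm,\qquad\|\Psi_\pm-\chi_\pm\|\le Ch,\qquad|\hat E_\pm-E_\pm(\epsilon)|\le r .
\label{exact}
\end{equation}

\subsection{The evolution of the molecular population}

Let $\epsilon\in I_\infty$. The function $e^{-i\hat E_\pm t}\Psi_\pm(t)$ solves the Schr\"odinger equation exactly. Direct substitution shows that $e^{-i\hat E_\pm t}\chi_\pm(t)$ solves it with a residual $O(h)$. By Duhamel's formula, the periodic function $\|\Psi_\pm(t)-\chi_\pm(t)\|$ varies by at most $Ch$ over one period. Its root mean square is $O(h)$ by Eq.~(\ref{exact}), so it is $O(h)$ at every instant. The propagator $U(t)$ therefore satisfies
\begin{equation}
U(t)\chi_\pm(0)=e^{-i\hat E_\pm t}\chi_\pm(t)+O(h)\qquad\text{uniformly in }t .
\label{U}
\end{equation}
For an arbitrary $\epsilon\in I$, the same reasoning applies to the box states $\Phi/\|\Phi\|$, whose residual is $O(h^q)$ by (P2) and Eq.~(\ref{KQ}). In that case, Eq.~(\ref{U}) holds with $E_\pm(\epsilon)$ in place of $\hat E_\pm$ and with the error $O(h+h^q|t|)$.

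Up to a phase, $|M\rangle$ equals $\sum_\pm a_\pm\chi_\pm(t)$. Hence, up to a phase and the stated error,
\begin{equation}
U^\dagger(t)|M\rangle=\sum_\pm a_\pm e^{i\hat E_\pm t}\big(a_\pm|M\rangle+b_\pm|A\rangle\big).
\label{UM}
\end{equation}
We insert this into $P_M=\langle M|U\rho U^\dagger|M\rangle$, and use $\rho|M\rangle=0$ together with $a_+b_+=-a_-b_-=v/\sqrt{\delta^2+4v^2}$. The outcome is Eq.~(\ref{main}), with $\Omega=\hat E_+-\hat E_-$ on $I_\infty$ and $\Omega=E_+-E_-$ elsewhere. This completes the proof.

For $\delta=0$ and $t=\pi/\Omega$, Eq.~(\ref{UM}) shows that the unit vector $U^\dagger|M\rangle$ has a component of norm $O(h)$ orthogonal to $|A\rangle$. This gives the efficiency $1-O(h^2)$ quoted in Sec.~II~C.

\section{Concluding remarks}

Although a subharmonic line of a trapped pair is typically crossed by infinitely many other resonances, these can spoil the Rabi oscillation only on a fraction $O(\sigma)$ of the line. Even there, the two-level law lasts longer than any fixed power of the Rabi period as $h\to0$. Elsewhere, the population that leaves the two resonant states never exceeds $O(h^2)$. The closed expressions give the oscillation frequency to relative accuracy $O(h)$, and the finite matrices of Sec.~III give it to absolute accuracy $O(h^q)$.

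The result concerns two atoms without losses, with a Rabi frequency small enough to resolve the trap levels, as in a deep lattice site or a harmonic tweezer. The constants are not uniform in the trap frequency. The limit of a weakly confined gas, and the many-body saturation also discussed in Ref.~\cite{BP}, are therefore not covered. Whether the exceptional set is actually nonempty, and whether an all-time law exists for a strong modulation at a broad resonance, remain open.

\end{document}
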